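# A short proof of the existence of bouncing-ball modes in stretched stadia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zworski proved that almost every horizontal stretch of a Bunimovich stadium has Dirichlet eigenfunctions that concentrate on the bouncing-ball orbits. We give a short real-variable proof of their three theorems. The main estimate follows from Bessel's inequality and one explicit test function. No complex stretching parameter, harmonic measure or propagation theorem is used. The proof also gives a power rate and an explicit sequence of quantum numbers.

## 1. Introduction

Fix $t>0$ and put $\nu=\pi^2/t^2$. For $a>0$, the stretched stadium is

$$S_a=\{(x,y): |y|<1,\ |x|<at+a\sqrt{1-y^2}\}.$$

Put $c=a^{-2}$. After rescaling and translating $x$, the Dirichlet Laplacian on a quarter of $S_a$ becomes the Dirichlet operator

$$H_c=-c\,\partial_x^2-\partial_y^2\quad\text{on}\quad \Omega=\{0<y<1,\ -t<x<\sqrt{1-y^2}\}.$$

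The normalized rectangle modes and their energies are

$$q_m=\frac2{\sqrt t}\,\sin\frac{\pi(x+t)}t\,\sin(m\pi y)\,\mathbf 1_{\{x<0\}},\qquad E_m(c)=(m\pi)^2+c\nu .$$

**Theorem.** *Let $m_k$ be positive integers with $\sum_k m_k^{-1/6}<\infty$, for example $m_k=k^7$. For almost every $a>0$ the following hold, with $c=a^{-2}$.*

**(i)** *There are real normalized eigenfunctions $\psi_k\in H^2(S_a)\cap H^1_0(S_a)$ with*

$$-\Delta\psi_k=\Lambda_k\psi_k,\qquad \Lambda_k=(m_k\pi)^2+\frac{\pi^2}{a^2t^2}+O(m_k^{-1/6}),$$

*such that, for every $\varepsilon>0$,*

$$\int_{S_a\cap\{|x|\ge at+\varepsilon\}}\psi_k^2\,dx\,dy\to0 .$$

**(ii)** *Every semiclassical measure of $(\psi_k)$ has total mass one, gives no mass to $\partial S_a$, and is supported on $\{(x,y;0,\pm1): |x|\le at,\ |y|\le 1\}$.*

**(iii)** *There are $u_k\in H^2(\Omega)\cap H^1_0(\Omega)$ with $\|u_k-q_{m_k}\|\to0$ and $\|(H_c-E_{m_k}(c))u_k\|\le m_k^{-1/6}$.*

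### Previous results

Hassell [Ha] proved by parameter variation that almost every Bunimovich stadium fails to be quantum uniquely ergodic. Li and Liu [LL] showed that the failure is visible in physical space, and Han [Han] gave another proof of this. These results do not give full concentration.

Full concentration was proved by Li and Zworski [LZ] for the family $S_a$, whose billiard flow is ergodic for an open set of $(a,t)$ [MKC]. Parts (i), (ii) and (iii) are their Theorems 1, 3 and 2, respectively. They obtain an unspecified sequence $m_k$, and $o(1)$ in place of $m_k^{-1/6}$. I know of no other proof of their theorems.

### What is new

The main contribution is the proof.

- **Quasimodes.** This is the main difficulty. In [LZ, §§2–5] a transmission problem is solved for complex $c$. Its solution is shown to decay by a semiclassical reflection argument for a non-self-adjoint operator. Harmonic measure and Harnack's inequality then transfer the decay to real $c$. We replace all of this by Bessel's inequality (Lemma 1) and an explicit test function (Lemma 2). The test function is the new idea.
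- **Selection of eigenfunctions.** We use Hassell's idea, as [LZ] does, but reduce it to one integral bound (Proposition 4). Weyl asymptotics and a separate treatment of eigenvalue crossings are not needed.
- **Localization.** In [LZ, §7] this uses propagation along reflected and gliding rays, followed by Rellich identities. We show that Rellich identities alone suffice (Lemma 5).

The rate and the explicit sequence are by-products.

### Standard facts used

**(F1)** On a bounded convex domain, the Dirichlet Laplacian has domain $H^2\cap H^1_0$ [Gr, Theorem 3.2.1.2]. This applies to $S_a$ and, by rescaling, to each $H_c$.

**(F2)** The operators $H_c$ are self-adjoint, have a common domain and compact resolvent, and are affine in $c$. By the Kato–Rellich theorem [Ka, Theorem VII.3.9], there are real-analytic functions $\lambda_j:(0,\infty)\to\mathbb R$ and $\varphi_j:(0,\infty)\to L^2(\Omega)$ such that, for each $c$, the $\varphi_j(c)$ form an orthonormal basis and $H_c\varphi_j(c)=\lambda_j(c)\varphi_j(c)$. The branches $\lambda_j$ are not ordered and may cross.

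**(F3)** This is needed only for (ii). Let $h_k\to0$. Let $v_k\in H^1(\mathbb R^2)$ be $L^2$-normalized and supported in a fixed compact set, with $\|h_k\nabla v_k\|$ bounded. Suppose $(v_k)$ has semiclassical measure $\mu$, that is, $\langle \mathrm{Op}_{h_k}(A)v_k,v_k\rangle\to\int A\,d\mu$ for all $A\in C_c^\infty(T^*\mathbb R^2)$. Then $|v_k|^2\,dx\,dy$ converges weakly to the spatial marginal of $\mu$. If $p$ is a polynomial and $p(-ih_k\nabla)v_k\to0$ in $L^2(U)$ for an open set $U$, then $p(\xi)=0$ holds $\mu$-almost everywhere over $U$. See [GL] and [Zw, Chapter 5].

### Notation

In §§2–4, norms and inner products are those of $L^2(\Omega)$. We fix $I=[c_-,c_+]\subset(0,\infty)$, and constants $C$ depend only on $t$ and $I$. For $m\ge1$ and $0<\eta\le1$, define the spectral window and its total horizontal energy by

$$W(c)=\{j: |\lambda_j(c)-E_m(c)|<\eta\},\qquad D(c)=\sum_{j\in W(c)}\|\partial_x\varphi_j(c)\|^2 .$$

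Let $\Pi(c)$ be the orthogonal projection onto the span of the $\varphi_j(c)$ with $j\in W(c)$.

## 2. Spectral averaging

The following lemma is a version of spectral averaging (see [BS], [KS]). A proof by eigenvalue branches, for potential perturbations, appears in [CH, §3].

**Lemma 1.** *For $G\in L^2(\Omega)$ and continuous $F:\mathbb R\to[0,\infty)$,*

$$\int_0^\infty\sum_j F(\lambda_j(c))\,|\langle\partial_x\varphi_j(c),G\rangle|^2\,dc\le\|G\|^2\int_{\mathbb R}F(E)\,dE .$$

*Proof.* Subtracting the two eigenvalue equations gives

$$\big(\lambda_j(c)-\lambda_l(c')\big)\langle\varphi_j(c),\varphi_l(c')\rangle=(c-c')\langle\partial_x\varphi_j(c),\partial_x\varphi_l(c')\rangle. \tag{1}$$

The last inner product equals $-\langle\varphi_j(c),\partial_x^2\varphi_l(c')\rangle$, so it is continuous in $c$. Dividing by $c-c'$ and letting $c\to c'$, we find that at every parameter

$$\langle\partial_x\varphi_j,\partial_x\varphi_l\rangle=0\quad(j\ne l),\qquad \lambda_j'=\|\partial_x\varphi_j\|^2>0. \tag{2}$$

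Fix $E\in\mathbb R$. Each branch $\lambda_j$ that takes the value $E$ does so at a unique parameter $c_j$. For these $j$, put

$$e_j(E)=\partial_x\varphi_j(c_j)\big/\|\partial_x\varphi_j(c_j)\| .$$

These vectors are orthonormal: use (1) if $c_j\ne c_l$, and (2) if $c_j=c_l$.

Now substitute $E=\lambda_j(c)$, $dE=\|\partial_x\varphi_j\|^2dc$, in the $j$-th term of the integral. By Tonelli's theorem the integral becomes

$$\int_{\mathbb R}F(E)\sum_j|\langle e_j(E),G\rangle|^2\,dE ,$$

and Bessel's inequality finishes the proof. ∎

## 3. The rectangle mode lies in a short window

Put $\omega=m\pi$ and

$$\tau(\varphi)=\int_0^1\varphi(0,y)\sin\omega y\,dy .$$

In the rectangle $(-t,0)\times(0,1)$, the function $q_m$ solves the eigenvalue equation with eigenvalue $E_m(c)$ and vanishes on all four sides. Also $\partial_xq_m(0^-,y)=-2\pi t^{-3/2}\sin\omega y$. If $H_c\varphi=\lambda\varphi$, Green's formula on this rectangle therefore gives

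$$(\lambda-E_m(c))\,\langle\varphi,q_m\rangle=-2\pi t^{-3/2}\,c\,\tau(\varphi). \tag{3}$$

This is also the starting point of [LZ]. We now write $\tau(\varphi)$ in a form to which Lemma 1 applies.

**Lemma 2.** *For each $m\geq 1$ there are $w\in H^1_0(\Omega)$ and $G\in L^2(\Omega)$, independent of $c$, such that*

$$\|w\|^2+\|\partial_xw\|^2+\|G\|^2\le Cm^{-1/2}$$

*and, whenever $H_c\varphi=\lambda\varphi$,*

$$\tau(\varphi)=(\lambda-\omega^2)\langle\varphi,w\rangle-c\,\langle\partial_x\varphi,\partial_xw\rangle-\langle\partial_x\varphi,G\rangle. \tag{4}$$

The idea is to move the trace a distance about $\omega^{-1/2}$ into the wing. There the vertical segments are no longer resonant with the frequency $\omega$, so $-\partial_y^2-\omega^2$ can be inverted on each of them.

*Proof.* Let $\delta=\omega^{-1/2}\le\pi^{-1/2}$. Fix a nonnegative $\chi_0\in C_c^\infty((\tfrac12,1))$ with integral one. Put

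$$\chi(x)=\delta^{-1}\chi_0(x/\delta),\qquad G(x,y)=\mathbf 1_{\{x>0\}}\,\sin\omega y\int_x^\infty\chi .$$

Then $|G|\le1$, and $G$ vanishes outside $0\le x\le\delta$. Integration by parts on horizontal segments gives

$$\tau(\varphi)=\langle\varphi,\chi\sin\omega y\rangle-\langle\partial_x\varphi,G\rangle. \tag{5}$$

Let $s(x)=\sqrt{1-x^2}$ be the height of the wing. Since $x^2/2\le1-s(x)\le x^2$,

$$\tfrac18\le m\pi-\omega s(x)\le1\qquad\text{for }\delta/2\le x\le\delta .$$

On this interval we thus have $|\sin\omega s|\ge\sin\frac18$, and also $|s'|\le C\delta$. Hence $K=s\cot(\omega s)$ satisfies $|K|\le C$ and $|K'|\le C\omega\delta=C/\delta$ there. Define

$$w(x,y)=\frac{\chi(x)}{2\omega}\big(y\cos\omega y-K(x)\sin\omega y\big)$$

for $\delta/2\le x\le\delta$, and $w=0$ elsewhere.

This function is smooth and vanishes at $y=0$ and at $y=s(x)$, so $w\in H^1_0(\Omega)$. Since $\chi/\omega=\delta\chi_0(x/\delta)$, we have $|w|\le C\delta$ and $|\partial_xw|\le C$. Both $w$ and $G$ are supported in a strip of width $\delta$, which proves the norm bound.

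Direct differentiation gives $(-\partial_y^2-\omega^2)w=\chi\sin\omega y$. Testing $H_c\varphi=\lambda\varphi$ against $w$ therefore gives

$$\langle\varphi,\chi\sin\omega y\rangle=(\lambda-\omega^2)\langle\varphi,w\rangle-c\,\langle\partial_x\varphi,\partial_xw\rangle .$$

Together with (5), this is (4). ∎

**Proposition 3.** $\displaystyle\int_I\|q_m-\Pi(c)q_m\|^2\,dc\le C\eta^{-2}m^{-1/2}$.

*Proof.* Let $F(\lambda)=(1+(\lambda-\omega^2)^2)^{-1}$, so that $\int F=\pi$. Let $c\in I$ and $j\notin W(c)$. Since $|\lambda_j-E_m|\ge\eta$ and $E_m-\omega^2=c\nu$ is bounded,

$$(\lambda_j-E_m)^{-2}\le C\eta^{-2}F(\lambda_j).$$

So (3) and (4) give

$$|\langle\varphi_j,q_m\rangle|^2\le \frac C{\eta^{2}}\Big(|\langle\varphi_j,w\rangle|^2+F(\lambda_j)|\langle\partial_x\varphi_j,\partial_xw\rangle|^2+F(\lambda_j)|\langle\partial_x\varphi_j,G\rangle|^2\Big).$$

Sum over $j\notin W(c)$ and integrate over $I$. Apply Bessel's inequality to the first term and Lemma 1 to the other two. The result is at most

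$$C\eta^{-2}\big(|I|\,\|w\|^2+\pi\|\partial_xw\|^2+\pi\|G\|^2\big)\le C\eta^{-2}m^{-1/2}.\qquad∎$$

## 4. The window has little horizontal energy

By (2), the horizontal energy of an eigenfunction is the speed of its eigenvalue. Following [Ha] and [LZ, §6], we use the fact that fast eigenvalues spend little time in a short window.

**Proposition 4.** $\displaystyle\int_ID(c)\,dc\le C(\eta m^2+m)$.

*Proof.* Put $g_j=\lambda_j-E_m$, $N(c)=\#W(c)$ and $M=E_m(c_+)+1\le Cm^2$. By monotonicity, a branch that enters the window for some $c\in I$ has $\lambda_j(c_-)\le M$. By min–max comparison with the box $B=(-t,1)\times(0,1)\supset\Omega$, there are at most $Cm^2$ such branches. Each satisfies

$$\int_I\mathbf 1_{\{|g_j|<\eta\}}\,g_j'\,dc=\int_{g_j(c_-)}^{g_j(c_+)}\mathbf 1_{(-\eta,\eta)}(z)\,dz\le2\eta .$$

Since $g_j'=\|\partial_x\varphi_j\|^2-\nu$, summing over $j$ gives

$$\int_I(D-\nu N)\,dc\le C\eta m^2. \tag{6}$$

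It remains to absorb $\nu N$. Extend the $\varphi_j$ by zero to $B$. Let $P$ be the orthogonal projection onto the Dirichlet modes $\sin(\alpha(x+t))\sin(\beta y)$ of $B$ with $\alpha^2\le4\nu$ and $\beta^2\le2M$. Its rank is at most $Cm$. By Parseval's identity,

$$1\le\|P\varphi_j\|_{L^2(B)}^2+\frac{\|\partial_x\varphi_j\|^2}{4\nu}+\frac{\|\partial_y\varphi_j\|^2}{2M}.$$

For $j\in W(c)$ the last term is at most $\frac12$. Summing over these $j$ gives $N/2\le\operatorname{rank}P+D/(4\nu)$. Thus $\nu N\le Cm+D/2$, and (6) proves the claim. ∎

## 5. Little horizontal energy forces localization

In this section $a$ is fixed, norms are those of $L^2(S_a)$, and constants depend only on $a$ and $t$. Put $r=\max(|x|-at,0)$. Rellich identities of the following kind were used for stadia in [BHW] and [LZ, §7].

**Lemma 5.** *Let $u$ be a real normalized Dirichlet eigenfunction on $S_a$ with eigenvalue $\Lambda$, and put $\sigma=\Lambda^{-1/2}\|u_x\|\le1$. Then, for all $0<\theta<1$,*

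$$\int_{S_a}r\,u^2\le C\sigma,\qquad \int_{S_a\cap\{|y|>1-\theta\}}u^2\le2\theta+C\sigma .$$

*Proof.* Let $n=(n_1,n_2)$ be the outward unit normal, and let $b$ be a real Lipschitz function. By (F1), the vector field

$$2bu_y\nabla u-b\,(|\nabla u|^2-\Lambda u^2)\,(0,1)$$

belongs to $W^{1,1}(S_a)$. On the boundary, $u=0$ and $\nabla u=(\partial_nu)\,n$. The divergence theorem gives Rellich's identity

$$\int_{\partial S_a}b\,n_2\,(\partial_nu)^2=\int_{S_a}\Big(b_y\,(u_y^2-u_x^2+\Lambda u^2)+2b_xu_xu_y\Big). \tag{7}$$

The same identity with the roles of $x$ and $y$ exchanged, and with $b=x$, reads

$$\int_{\partial S_a}x\,n_1\,(\partial_nu)^2=\int_{S_a}(u_x^2-u_y^2+\Lambda u^2)=2\sigma^2\Lambda .$$

The whole boundary is given by $r^2/a^2+y^2=1$, so $n$ is a positive multiple of $(\operatorname{sgn}(x)\,r/a^2,\ y)$. Since $|x|\ge at$ wherever $r>0$, it follows that $r|n_2|\le(a/t)\,xn_1$ on $\partial S_a$.

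Suppose now that $|\nabla b|\le C$ in $S_a$ and $|b|\le Cr$ on $\partial S_a$. Then the left side of (7) is $O(\sigma^2\Lambda)$. The terms on the right that contain $u_x$ are $O(\sigma\Lambda)$, because $\|u_y\|^2\le\Lambda$. Therefore

$$\int_{S_a}b_y\,(u^2+\Lambda^{-1}u_y^2)\le C\sigma. \tag{8}$$

The choice $b=ry$ gives the first estimate.

For the second, let $b=b(y)$ be the odd function with $b'=\mathbf 1_{\{|y|>1-\theta\}}-\theta$. Then $|b'|\le1$ and $b(\pm1)=0$. Hence $|b|\le1-|y|\le\sqrt{1-y^2}=r/a$ on $\partial S_a$, and (8) applies. Since $\int_{S_a}(u^2+\Lambda^{-1}u_y^2)\le2$, it gives the second estimate. ∎

## 6. Proof of the Theorem

Take $\eta=m^{-1/6}$, and write $\Pi_m$ and $D_m$ for the corresponding $\Pi$ and $D$. Put

$$\epsilon_m(c)=\|q_m-\Pi_m(c)q_m\|^2+m^{-2}D_m(c).$$

By Propositions 3 and 4, for every compact interval $I\subset(0,\infty)$,

$$\int_I\epsilon_m(c)\,dc\le Cm^{-1/6}. \tag{9}$$

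So $\sum_k\epsilon_{m_k}$ is locally integrable. Hence $\epsilon_{m_k}(c)\to0$ for almost every $c>0$, equivalently for almost every $a=c^{-1/2}$. Fix such a parameter.

**Proof of (iii).** Take $u_k=\Pi_{m_k}(c)q_{m_k}$. It lies in the domain of $H_c$, and $\|u_k-q_{m_k}\|^2\le\epsilon_{m_k}(c)\to0$. The definition of the window gives $\|(H_c-E_{m_k}(c))u_k\|\le m_k^{-1/6}$.

**Proof of (i).** Finitely many $k$ may be ignored. For large $k$ we have $u_k\ne0$, so the window contains an eigenvalue $\Lambda_k$. Let $\phi_k$ be a real normalized eigenfunction of $H_c$ with this eigenvalue. It is a unit vector in the range of $\Pi_{m_k}(c)$, so $\|\partial_x\phi_k\|^2\le D_{m_k}(c)$ by Cauchy–Schwarz.

Odd reflection gives a normalized Dirichlet eigenfunction on $S_a$ with eigenvalue $\Lambda_k$:

$$\psi_k(x,y)=\frac{\operatorname{sgn}(xy)}{2\sqrt a}\,\phi_k\Big(\frac{|x|}a-t,\ |y|\Big).$$

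It belongs to $H^2(S_a)$ by (F1). Since $\Lambda_k\ge m_k^2$,

$$\sigma_k^2:=\Lambda_k^{-1}\|\partial_x\psi_k\|^2=c\,\Lambda_k^{-1}\|\partial_x\phi_k\|^2\le c\,\epsilon_{m_k}(c)\to0 .$$

By Lemma 5, the mass of $\psi_k$ in $\{|x|\ge at+\varepsilon\}$ is at most $C\sigma_k/\varepsilon$, which tends to zero.

**Proof of (ii).** Extend $\psi_k$ by zero and put $h_k=\Lambda_k^{-1/2}$, so that $\|h_k\nabla\psi_k\|=1$. Let $\mu$ be the semiclassical measure of a subsequence. By (F3), its spatial marginal $\rho$ is the weak limit of $\psi_k^2\,dx\,dy$. It is therefore a probability measure on $\overline{S_a}$.

Passing to the limit in Lemma 5 gives

$$\int r\,d\rho=0,\qquad \rho(\{|y|>1-\theta\})\le2\theta\quad\text{for all }0<\theta<1 .$$

So $\rho$ vanishes on $\{|x|>at\}\cup\{|y|=1\}$, a set that contains $\partial S_a$.

In the open set $S_a$ we have $(-h_k^2\Delta-1)\psi_k=0$ and $\|h_k\partial_x\psi_k\|=\sigma_k\to0$. By (F3), $\xi=(0,\pm1)$ holds $\mu$-almost everywhere. ∎

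**Remark.** The three parts used only that $\epsilon_m(c)\to0$ along the sequence. By (9), $\sum_m m^{-7/8}\epsilon_m(c)<\infty$ for almost every $c$. For such $c$, only $O(X^{15/16})$ integers $m\le X$ have $\epsilon_m(c)>m^{-1/16}$. So, for almost every $a$, the conclusions also hold along a set of integers $m$ of density one, which may depend on $a$.

## References

[BS] M. Sh. Birman and M. Z. Solomyak, *Remarks on the spectral shift function*, J. Soviet Math. 3 (1975), 408–419.

[BHW] N. Burq, A. Hassell and J. Wunsch, *Spreading of quasimodes in the Bunimovich stadium*, Proc. Amer. Math. Soc. 135 (2007), 1029–1037.

[CH] J. M. Combes and P. D. Hislop, *Some remarks on spectral averaging and the local density of states for random Schrödinger operators on $L^2(\mathbb R^d)$*, arXiv:2010.02679.

[GL] P. Gérard and É. Leichtnam, *Ergodic properties of eigenfunctions for the Dirichlet problem*, Duke Math. J. 71 (1993), 559–607.

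[Gr] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[Han] X. Han, *Invariant measures with uniform projection on surfaces and billiards*, arXiv:2611.18817.

[Ha] A. Hassell, *Ergodic billiards that are not quantum unique ergodic*, with an appendix by A. Hassell and L. Hillairet, Ann. of Math. 171 (2010), 605–618.

[Ka] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KS] S. Kotani and B. Simon, *Localization in general one-dimensional random systems II*, Comm. Math. Phys. 112 (1987), 103–119.

[LL] H. Li and X. Liu, *Physical-space scarring in generic Bunimovich stadia*, arXiv:2606.02426.

[LZ] Z. Li and M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501.

[MKC] R. Markarian, S. Oliffson Kamphorst and S. Pinto de Carvalho, *Chaotic properties of the elliptical stadium*, Comm. Math. Phys. 174 (1996), 661–679.

[Zw] M. Zworski, *Semiclassical Analysis*, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.
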